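\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tL}{\tilde{\Lambda}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\val}{val}

\title{An elementary construction of Kato's local epsilon constants: $l \neq p$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $K$ be a finite extension of $\mathbb{Q}_l$ and let $p \neq l$ be a prime. Kakde proved that Galois representations of $K$ over Iwasawa algebras of $p$-adic Lie groups have local $\epsilon_0$-constants, as predicted by Kato and Fukaya-Kato. We give a short proof of this theorem. Each constant is written down as the class of an automorphism. The proof rests on the classical local constants, the Hasse-Davenport relation and Clifford theory. It needs no structure theory of $K_1$ of group rings and no \'etale cohomology.
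\end{abstract}

\section{Introduction}

The constant in the functional equation of a complex $L$-function is a product of local constants, which were constructed by Tate for characters and by Langlands and Deligne \cite{Deligne} in general. Kato \cite{Kato} and Fukaya-Kato \cite{FK} conjectured that these local constants can be interpolated by elements in $K_1$ of Iwasawa algebras. Such elements are needed to write down functional equations of noncommutative $p$-adic $L$-functions. This paper is about local fields of residue characteristic $l \neq p$.

For commutative coefficients the constants were constructed by Yasuda \cite{Yasuda}, using \'etale cohomology. For the group ring of a finite Galois group their existence amounts to a theorem on Galois Gauss sums, due to Taylor \cite{Taylor} for tame extensions and to Holland-Wilson \cite{HW} in general. Kakde \cite{Kakde} proved existence for all Iwasawa algebras of $p$-adic Lie groups. He describes $K_1$ of certain group rings by congruences, using the integral logarithm of Oliver and Taylor in the form given by Chinburg-Pappas-Taylor \cite{CPT}. He then reaches the general case through the induction theorems of Dress and Wall, the results of Izychev-Venjakob \cite{IV} on $SK_1$ and Galois descent, and the results of Fukaya-Kato on inverse limits of $K_1$. Kakde also mentions a different proof in a preprint of Yasuda, which we have not seen.

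We prove Kakde's theorem without any of these results. All we use about $K_1$ is its definition and the fact that elementary matrices have trivial class. Wild inertia splits a representation $T$ into a tame part and finitely many wild parts, and we give an automorphism for each part. For a wild part it is a scalar times a single element of the Weil group, acting on a multiplicity space. For the tame part it is essentially one unit $u$ of the Iwasawa algebra of tame inertia, which is a \emph{commutative} ring. None of these elements depends on $T$ or on the coefficient ring. So the constants are automatically compatible with exact sequences and with change of rings, and no limit of $K_1$-groups has to be taken.

The unit $u$ has the property that the product of its values over a Frobenius orbit of characters is the Gauss sum of that orbit. We build it by induction on the order of the characters. An Euler product shows that the error at each step is $1$ plus a trace. In a cyclotomic ring such an element is a norm, so the error can be corrected. Every correction has coefficients in $\Zp$, and this gives the required behaviour under Frobenius.

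Several of the ideas come from earlier work. Interpolation of Gauss sums by a unit of this kind goes back to the hyperadelic gamma function of Anderson \cite{Anderson}, which is obtained from the cohomology of curves. Yasuda \cite{Yasuda} also separates the tame part from the wild part, and his tame constants have a similar cohomological source. Lemma \ref{twist}, which we prove in full, is a special case of the twisting formula of Deligne-Henniart \cite{DH}, and Holland-Wilson used that formula to pass from tame to wild extensions. The decomposition by Clifford theory is standard for families of Galois representations (see for example Helm-Moss \cite{HM}). Our Euler product is a noncommutative form of the one in Weil \cite{Weil}. Removing one subgroup of order $p$ at a time, and exploiting the fact that its generator is a commutator, is a device from the work of Oliver and Taylor (see Oliver \cite{Oliver}, chapter 6). To our knowledge the elementary construction of $u$, and the proof of the theorem that results from it, are new.

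Section \ref{review} fixes notation and lists the classical facts that we need, and section \ref{statement} states the theorem. The tame part is treated in section \ref{tame} and the wild part in section \ref{wild}. They are put together in section \ref{general}. The appendix, section \ref{appendix}, recalls $K_1$ and proves two algebraic lemmas.

\section{Review of the classical local constants} \label{review}

Let $l \neq p$ be primes and let $K$ be a finite extension of $\mathbb{Q}_l$, with residue field $k$ of order $q$. For a finite extension $F$ of $K$ inside $\overline{K}$ we write $O_F \supset \fp_F$ for its valuation ring and maximal ideal, $\val$ for its normalised valuation, and $G_F \supset W_F$ for its absolute Galois group and Weil group. The Artin map $\rec: F^{\times} \to W_F^{ab}$ takes uniformisers to geometric Frobenius elements. We use it to identify characters of $W_F$ with characters of $F^\times$, and $a(\chi)$ denotes the exponent of the conductor of $\chi$.

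Let $I \supset P$ be the inertia and wild inertia groups of $K$ and put $I_t = I/P$. Let $K_m/K$ be the unramified extension of degree $m$ and $k_m$ its residue field. The Artin maps of the fields $K_m$ identify the procyclic group $I_t$ with $\varprojlim k_m^{\times}$, the limit being taken along the norm maps. An arithmetic Frobenius acts on $I_t$ by $q$-th powers. So the abstract commutator subgroup of $W_K/P$ is the closed subgroup $I_t^{q-1}$, and
\begin{equation} \label{tameab}
\text{the abstract abelianisation of } W_K/P \text{ is } K^{\times}/(1+\fp_K).
\end{equation}

Put $J = \widehat{\Zp^{ur}}$. Let $\varphi_p$ be its Frobenius, $\Omega$ its field of fractions and $\Ob$ an algebraic closure of $\Omega$. An additive character is a nontrivial locally constant homomorphism $\psi: K \to J^{\times}$. We put $\psi_c(x) = \psi(cx)$ and $\psi_F = \psi \circ \Tr_{F/K}$, and we let $n(\psi)$ be the largest $n$ such that $\psi$ is trivial on $\fp_K^{-n}$. Every additive character is $\psi_c$ for a unique $c \in K^{\times}$. The values of $\psi$ are $l$-power roots of unity, so $\varphi_p \circ \psi = \psi_p$.

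A \emph{representation} of $W_F$ is finite dimensional over $\Ob$ and trivial on an open subgroup of inertia, unless other coefficients are specified. It is \emph{tame} if wild inertia acts trivially. Take the Haar measure on $F$ that gives $O_F$ volume $1$. The constants $\epsilon_0(F,V,\psi_F) \in \Ob^{\times}$ of Deligne and Langlands have the following properties (Deligne \cite{Deligne}, sections 4--6; see also \v{C}esnavi\v{c}ius \cite{Ces}).
\begin{enumerate}
\item[(D1)] They are multiplicative in exact sequences, so they are defined for virtual representations.
\item[(D2)] If $F'/F$ is finite and $V$ is a virtual representation of $W_{F'}$ of dimension $0$, then $\epsilon_0(F, \Ind_{F'/F} V, \psi_F) = \epsilon_0(F', V, \psi_{F'})$.
\item[(D3)] If $\chi$ is a character and $\gamma \in F^\times$ has valuation $n(\psi_F) + \max(a(\chi),1)$, then
\[
\epsilon_0(F,\chi,\psi_F) = \int_{\gamma^{-1}O_F^{\times}} \chi^{-1}(y)\psi_F(y)\,dy .
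\]
\item[(D4)] $\epsilon_0(K,V,\psi_c) = \det V(c)\, q^{\val(c)\dim V} \epsilon_0(K,V,\psi)$ for $c \in K^{\times}$.
\item[(D5)] $\alpha(\epsilon_0(K,V,\psi)) = \epsilon_0(K,\alpha V,\alpha \circ \psi)$ for every automorphism $\alpha$ of $\Ob$.
\item[(D6)] If $V$ has finite image and is defined over $J$, then $\epsilon_0(K,V,\psi) \in J^{\times}$.
\end{enumerate}

Lastly, let $V$ be an irreducible tame representation of $W_K$, let $\chi$ be a character of $I_t$ occurring in $V$, and let $f \geq 1$ be minimal with $\chi^{q^f} = \chi$. The $\chi$-eigenspace contains an eigenvector for a Frobenius of $K_f$. Hence
\begin{equation} \label{tameirr}
V \cong \Ind_{K_f/K} \mu, \qquad V|_{I_t} \cong \chi \oplus \chi^q \oplus \cdots \oplus \chi^{q^{f-1}},
\end{equation}
for a tame character $\mu$ of $W_{K_f}$ extending $\chi$. Of course (\ref{tameab}) and (\ref{tameirr}) also hold with $K$ replaced by a finite extension.

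\section{Statement of the main theorem} \label{statement}

Let $G$ be a compact $p$-adic Lie group and $O$ the ring of integers of a finite extension of $\mathbb{Q}_p$. Let $\Lambda = \Lambda_O(G) = \varprojlim O[G/U]$ be the Iwasawa algebra, and put $\tL = J \hat{\otimes}_{\Zp} \Lambda$. The automorphism $\varphi_p \otimes 1$ of $\tL$, and the map it induces on $K_1(\tL)$, are again written $\varphi_p$. A \emph{triple} $(\Lambda,T,\psi)$ consists of such a ring, a finitely generated projective left $\Lambda$-module $T$ with a continuous $\Lambda$-linear action of $G_K$, and an additive character $\psi$.

\begin{conjecture}[Kato, Fukaya-Kato] \label{conj}
There is a unique family of elements $\epsilon_{0,\Lambda}(K,T,\psi) \in K_1(\tL)$, indexed by the triples, with the following properties.
\begin{itemize}
\item[(i)] If $0 \to T' \to T \to T'' \to 0$ is exact, then
\[
\epsilon_{0,\Lambda}(K,T,\psi) = \epsilon_{0,\Lambda}(K,T',\psi)\,\epsilon_{0,\Lambda}(K,T'',\psi).
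\]
\item[(ii)] Suppose that $T' \cong Y \otimes_{\Lambda} T$, where $Y$ is a finitely generated projective $\Lambda'$-module with a commuting continuous right action of $\Lambda$. Then $\epsilon_{0,\Lambda'}(K,T',\psi)$ is the image of $\epsilon_{0,\Lambda}(K,T,\psi)$ under the map $K_1(\tL) \to K_1(\tL')$ induced by $Y$.
\item[(iii)] $\epsilon_{0,\Lambda}(K,T,\psi_c) = [T,\rec(c)]\,\epsilon_{0,\Lambda}(K,T,\psi)$ for $c \in O_K^{\times}$.
\item[(iv)] $\varphi_p(\epsilon_{0,\Lambda}(K,T,\psi)) = [T,\rec(p)]\,\epsilon_{0,\Lambda}(K,T,\psi)$.
\item[(v)] Suppose that $\Lambda = O$ and that an open subgroup of $I$ acts trivially on $T$. Then every $J$-algebra homomorphism $J \otimes_{\Zp} O \to \Ob$ takes $\epsilon_{0,O}(K,T,\psi)$ to $\epsilon_0(K,\Ob \otimes_O T,\psi)$.
\item[(vi)] If $T$ is unramified and $\Phi$ is a geometric Frobenius, then
\[
\epsilon_{0,\Lambda}(K,T,\psi) = [T, -q^{n(\psi)}\Phi^{1+n(\psi)}].
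\]
\end{itemize}
\end{conjecture}

We prove the main theorem of Kakde \cite{Kakde}.

\begin{theorem} \label{main}
There is a family satisfying (i)--(vi). In other words, conjecture \ref{conj} holds except possibly for uniqueness.
\end{theorem}

\begin{remark}
In \cite{Kakde} the scalar $q^{n(\psi)}$ in (vi) is printed outside the bracket. By (i) and (v) it has to be read as acting on $T$, and the Frobenius has to be the one that corresponds to a uniformiser. The homomorphisms in (v) account for all the composite fields considered there. In (iii) and (iv), $\rec(c)$ stands for a lift to $W_K$, and we prove both formulae for every lift.
\end{remark}

We put $\tT = \tL \otimes_{\Lambda} T = \varprojlim J \otimes_{\Zp} T/\mathfrak{a}T$, where $\mathfrak{a}$ runs through the open two-sided ideals of $\Lambda$. It carries a $\varphi_p$-semilinear bijection $\varphi_p \otimes 1$ which commutes with $G_K$. The automorphisms of $T$ that are trivial modulo the radical of $\Lambda$ form an open pro-$p$ subgroup of $\mathrm{Aut}_{\Lambda}(T)$. Hence the pro-$l$ group $P$ acts through a finite quotient $\overline{P}$. Since $l$ is invertible in $J$ and $J$ contains all $l$-power roots of unity, $J[\overline{P}]$ is a product of matrix algebras over $J$. In particular $\tT^P$ is a direct summand of $\tT$. The modules $T/\mathfrak{a}T$ are finite, so the ring $\Lambda_J(I_t) = \varprojlim J[I_t/U]$ acts $\tL$-linearly on $\tT^P$.

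\section{The tame case} \label{tame}

Fix an additive character $\eta$ with $n(\eta) = -1$. It induces a nontrivial character of $k$, whose composite with $\Tr_{k_m/k}$ we call $\eta_m$. Characters of $I_t$ are understood to be continuous of finite order. For such a character $\chi$, let $f = f(\chi) \geq 1$ be minimal with $\chi^{q^f} = \chi$. Then $\chi$ is a character of $k_m^{\times}$ whenever $f \mid m$. Put
\[
g(\chi) = -\sum_{x \in k_f^{\times}} \chi(x)^{-1}\eta_f(x).
\]
This Gauss sum divides a power of $q$, so it is a $p$-adic unit, and $g(1) = 1$. The Hasse-Davenport relation (see Weil \cite{Weil}) says that
\begin{equation} \label{HD}
-\sum_{x \in k_{jf}^{\times}} \chi(x)^{-1}\eta_{jf}(x) = g(\chi)^j \qquad \text{for all } j \geq 1.
\end{equation}
For $b$ in $\Lambda_J(I_t)$, or in the group ring of a quotient on which $\chi$ is defined, put
\[
\Nm_{\chi}(b) = \prod_{i=0}^{f-1} \chi^{q^i}(b), \qquad \Tr_{\chi}(b) = \sum_{i=0}^{f-1} \chi^{q^i}(b).
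\]
Fix $\tau \in I_t$ whose image in $k^{\times}$ is $p$. Most of this section is the proof of the following

\begin{theorem} \label{unit}
There is $u \in \Lambda_J(I_t)^{\times}$ such that $\varphi_p(u) = \tau u$ and $\Nm_{\chi}(u) = g(\chi)$ for every character $\chi$ of $I_t$.
\end{theorem}

\subsection{A congruence}

\begin{lemma} \label{congruence}
Let $C$ be a finite quotient of $I_t$ and let $h \in C$ have order $p$. Suppose that $u \in J[C]$ satisfies $\Nm_{\chi}(u) = g(\chi)$ for every character $\chi$ of $C$ that is not faithful. Then there is $b \in (h-1)J[C]$ such that
\[
\Nm_{\chi}(u) - g(\chi) = \Tr_{\chi}(b) \qquad \text{for every faithful } \chi.
\]
\end{lemma}

\begin{proof}
Let $S$ be the ring of power series $\sum_{m \geq 0} b_m\sigma^m$ with $b_m \in J[C]$, where $\sigma$ commutes with $J$ and $\sigma c = c^q\sigma$ for $c \in C$. Given a character $\chi$ of $C$, let $S$ act on the free $\Ob[[t]]$-module with basis $(e_i)_{i \in \mathbb{Z}/f(\chi)}$ by
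\[
c\,e_i = \chi^{q^i}(c)\,e_i, \qquad \sigma e_i = t\,e_{i-1},
\]
and let $D_{\chi}: S \to \Ob[[t]]$ be the determinant. The trace of $b\sigma^m$ is $\Tr_{\chi}(b)t^m$ if $f(\chi) \mid m$, and is $0$ otherwise. We have
\begin{align}
D_{\chi}(1-u\sigma) &= 1 - \Nm_{\chi}(u)\,t^{f(\chi)}, \notag \\
D_{\chi}(1+b\sigma^m+\cdots) &= 1 + \Tr_{\chi}(b)\,t^m + \cdots \qquad \text{if } f(\chi) \mid m, \label{leading}
\end{align}
where dots stand for terms of higher degree.

Choose one element $x$ in each Galois orbit of $\overline{k}^{\times}$ over $k$. Let $m(x)$ be the size of the orbit, and let $c_x \in I_t$ map to $x^{-1} \in k_{m(x)}^{\times}$. Form the Euler product
\[
Z = \prod_x \big(1 - \eta_{m(x)}(x)\,c_x\,\sigma^{m(x)}\big)^{-1} \in S,
\]
with the factors in order of increasing $m(x)$. Let $m = m(x)$ and $r = jm$. Then
\[
\big(\eta_m(x)c_x\sigma^m\big)^j = \eta_r(x)\,c_x^{1+q^m+\cdots+q^{r-m}}\sigma^r,
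\]
and this power of $c_x$ maps to $x^{-1}$ in $k_r^{\times}$, because the exponent is that of the norm from $k_r$ to $k_m$. So $\log\det = \mathrm{tr}\log$ and (\ref{HD}) give
\[
\log D_{\chi}(Z) = \sum_{f(\chi) \mid r} \frac{t^r}{r}\,f(\chi)\sum_{x \in k_r^{\times}} \chi(x)^{-1}\eta_r(x) = -\sum_{j \geq 1}\frac{g(\chi)^j\,t^{jf(\chi)}}{j}.
\]
Therefore the series $Y = (1-u\sigma)^{-1}Z$, whose constant term is $1$, satisfies
\begin{equation} \label{DY}
D_{\chi}(Y) = \frac{1-g(\chi)\,t^{f(\chi)}}{1-\Nm_{\chi}(u)\,t^{f(\chi)}} \qquad \text{for all } \chi.
\end{equation}
By hypothesis this is $1$ unless $\chi$ is faithful.

Let $f$ be the order of $q$ modulo $|C|$. Then $f(\chi)$ divides $f$ for all $\chi$, with equality for faithful $\chi$. We now remove the terms of $Y$ of degrees $1,\dots,f-1$ in turn, keeping (\ref{DY}). Suppose that $Y = 1+b\sigma^m+\cdots$ with $m<f$. No character of $C/C^{q^m-1}$ is faithful on $C$, so (\ref{leading}) gives $\Tr_{\chi}(b) = 0$ for all these characters. The corresponding functions $\Tr_{\chi}$ span the functions on $C/C^{q^m-1}$ that are constant on the orbits of $c \mapsto c^q$. These orbits correspond to the conjugacy classes of $C \rtimes \sigma^{\mathbb{Z}}$ in the coset $C\sigma^m$. Hence the coefficients of $b\sigma^m$ add up to zero on each class, and $b$ is a finite sum of terms $a(c-c')$ with $a \in J$ and $c\sigma^m$ conjugate to $c'\sigma^m$. For each term we multiply $Y$ by
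\[
(1+ac'\sigma^m)(1+ac\sigma^m)^{-1}.
\]
Every $D_{\chi}$ is $1$ on this factor, since $\sigma$ acts invertibly over $\Ob((t))$. The term of degree $m$ has now disappeared.

So we may assume that $Y = 1+b\sigma^f+\cdots$. Comparing (\ref{leading}) with (\ref{DY}), we find that $\Tr_{\chi}(b)$ is $\Nm_{\chi}(u)-g(\chi)$ if $\chi$ is faithful, and is $0$ if $\chi(h) = 1$. The second fact says that the coefficients of the image of $b$ in $J[C/\langle h \rangle]$ add up to zero on each orbit of $c \mapsto c^q$. Thus $b$ can be moved into $(h-1)J[C]$ by subtracting a $J$-linear combination of elements $c^q-c$. This changes none of the values $\Tr_{\chi}(b)$.
\end{proof}

\subsection{Construction of the unit}

\begin{proof}[Proof of theorem \ref{unit}]
Let $C$ be a finite quotient of $I_t$, of order $M$. Let $\beta \in J$ generate a normal integral basis of the unramified extension of $\mathbb{Q}_p$ of degree $M$. The resolvent
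\[
u_0 = \sum_{i \in \mathbb{Z}/M} \varphi_p^i(\beta)\,\tau^{-i} \in J[C]
\]
satisfies $\varphi_p(u_0) = \tau u_0$. It is a unit, because the matrix $(\varphi_p^{i-j}(\beta))_{i,j}$ is invertible over $J$. The units $u$ with $\varphi_p(u) = \tau u$ therefore form the compact set $u_0\Zp[C]^{\times}$. Those that also satisfy $\Nm_{\chi}(u) = g(\chi)$ for all characters of $C$ form a closed subset. An inverse limit of nonempty compact Hausdorff spaces is nonempty, so it suffices to show that this subset is nonempty for each $C$.

We start with $u_0$ and go through the divisors $N$ of $M$ in increasing order. Suppose that $u \in u_0\Zp[C]^{\times}$ satisfies $\Nm_{\chi}(u) = g(\chi)$ for all characters of $C$ of order less than $N$. We shall correct it at the characters of order $N$.

Put $R = \Zp \otimes \mathbb{Z}[\zeta_N]$. Let $\Gamma \subset (\mathbb{Z}/N)^{\times}$ be the subgroup generated by $q$, let $f$ be its order, and let $\Nm$ and $\Tr$ be the norm and trace for the action of $\Gamma$ on $R$ and on $J \otimes R$. Choose a generator $s$ of $C$ and map $J[C]$ to $J \otimes R$ by $s \mapsto \zeta_N$. The characters $\chi$ of order $N$ are the $J$-algebra homomorphisms $J \otimes R \to \Ob$. They separate elements, and $\Nm_{\chi} = \chi \circ \Nm$ and $\Tr_{\chi} = \chi \circ \Tr$. Let $g_N \in J \otimes R$ be the image of
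\[
-\sum_{x \in k_f^{\times}} \eta_f(x)[x]^{-1} \in J[k_f^{\times}].
\]
It is $\Gamma$-invariant, and it is a unit since $\chi(g_N) = g(\chi)$. Put $\delta = g_N/\Nm(u)$.

The automorphism $\varphi_p$ multiplies $g_N$ by the image of $[p]$, because $\varphi_p(\eta_f(x)) = \eta_f(px)$. It multiplies $\Nm(u)$ by the same element, because $\tau^{1+q+\cdots+q^{f-1}}$ maps to $p$ in $k_f^{\times}$. Hence $\delta \in (R^{\Gamma})^{\times}$. If $p \mid N$, put $\lambda = \zeta_N^{N/p}-1$. In this case lemma \ref{congruence}, applied to the quotient of $C$ of order $N$, gives
\[
\delta - 1 = -\Tr\big(b/\Nm(u)\big) \in R \cap \big(J \otimes \Tr(\lambda R)\big) = \Tr(\lambda R),
\]
where the last equality holds as $J$ is faithfully flat over $\Zp$. By lemma \ref{norms} of the appendix we can now write $\delta = \Nm(v)$ with $v \in R^{\times}$, and with $v \in 1+\lambda R$ if $p \mid N$.

It remains to lift $v$ to an element $v' \in \Zp[C]^{\times}$ such that $\chi(v') = 1$ for all $\chi$ of order less than $N$, for then $uv'$ completes the inductive step. Let $d$ be the prime-to-$p$ part of $N$. Let $e \in \Zp[C]$ be the idempotent that is $1$ exactly at the characters whose order has prime-to-$p$ part $d$. Then $e\Zp[C]$ is the group ring of the Sylow $p$-subgroup of $C$ over $\Zp \otimes \mathbb{Z}[\zeta_d]$. If $N = d$, this coefficient ring is $R$, and we take $v' = 1-e+v$. If $p \mid N$, we write $v = 1+\lambda w$, lift $w$ to $w' \in \Zp[C]$, and take
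\[
v' = 1+e(s^{N/p}-1)w'.
\]
This is a unit, since $es^{N/p}$ has $p$-power order in $e\Zp[C]$ and so $e(s^{N/p}-1)$ is topologically nilpotent. A character of order less than $N$ either kills $e$ or has order dividing $N/p$, so its value at $v'$ is $1$.
\end{proof}

\subsection{The tame constants}

Fix $u$ as in theorem \ref{unit} for the rest of the paper. For an additive character $\psi = \eta_c$ we have $n(\psi) = \val(c)-1$, and we put
\[
u_{\psi} = -q^{n(\psi)}\rec(c)\,u.
\]
This operator acts on tame representations and on $\tT^P$. By (\ref{tameab}), its determinant and its class in $K_1$ do not depend on the lift of $\rec(c)$.

\begin{proposition} \label{tamevalue}
If $V$ is a tame representation of $W_K$, then $\det(u_{\psi} \mid V) = \epsilon_0(K,V,\psi)$.
\end{proposition}

\begin{proof}
By (D1) and (D4) we may assume that $\psi = \eta$ and that $V = \Ind_{K_f/K}\mu$ is as in (\ref{tameirr}). By (D3) we have $\epsilon_0(K_f,\mu-1,\eta_{K_f}) = g(\chi)$, and every unramified character of $W_K$ has constant $-q^{-1}$. As $\Ind_{K_f/K}1$ is a sum of $f$ unramified characters, (D2) gives
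\[
\epsilon_0(K,V,\eta) = (-q^{-1})^f g(\chi) = (-q^{-1})^f\Nm_{\chi}(u) = \det(-q^{-1}u \mid V). \qedhere
\]
\end{proof}

\section{The wild case} \label{wild}

Let $\fo$ be a $G_K$-orbit of isomorphism classes of nontrivial irreducible representations of $P$ with open kernel. Each $\theta \in \fo$ can be realised over $J$, and its stabiliser is $G_L$ for a finite tamely ramified extension $L/K$. By lemma \ref{extension} of the appendix, $\theta$ extends to a continuous homomorphism $\rho: G_L \to GL_r(J)$ with finite image. We call such a $\rho$ a \emph{model} of $\fo$.

\subsection{Twisting by tame representations}

The following is a special case of the results of Deligne-Henniart \cite{DH}.

\begin{lemma} \label{twist}
Let $\rho$ be a model of $\fo$. There is $\gamma \in L^{\times}$ such that
\[
\epsilon_0(L,\rho \otimes V,\psi_L) = \det V(\gamma)
\]
for every tame virtual representation $V$ of $W_L$ of dimension $0$.
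\end{lemma}

\begin{proof}
We first prove the same statement for a character $\chi$ of $W_F$ with $a = a(\chi) \geq 2$, where $F/L$ is finite. The map $x \mapsto \chi(1+x)$ is a nontrivial character of $\fp_F^{a-1}/\fp_F^a$. So there is $\gamma \in F^\times$ of valuation $a+n(\psi_F)$ with
\begin{equation} \label{stationary}
\chi(1+x) = \psi_F(x/\gamma) \qquad \text{for } x \in \fp_F^{a-1}.
\end{equation}
Let $\mu$ be a tame character. In the integral (D3) for $\chi\mu$, the substitution $y \mapsto y(1+x)$ multiplies the integrand by $\psi_F((y-\gamma^{-1})x)$. Averaging over $x \in \fp_F^{a-1}$, we see that only $y \in \gamma^{-1}(1+\fp_F)$ contribute. On this set $\mu^{-1}(y) = \mu(\gamma)$, so $\epsilon_0(F,\chi\mu-\chi,\psi_F) = \mu(\gamma)$.

If $F'/F$ is unramified, then $N_{F'/F}(1+x) \equiv 1+\Tr_{F'/F}(x)$ modulo $\fp_F^a$ for $x \in \fp_{F'}^{a-1}$. So $\chi \circ N_{F'/F}$ has conductor $a$ and satisfies (\ref{stationary}) over $F'$ with the same $\gamma$. Let $V = \Ind_{F'/F}(\mu-1)$ with $\mu$ a tame character of $W_{F'}$. By (D2) we get
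\[
\epsilon_0(F,\chi \otimes V,\psi_F) = \mu(\gamma) = \det V(\gamma),
\]
where the second equality holds because the transfer corresponds to the inclusion $F^{\times} \subset F'^{\times}$. These $V$ generate the tame virtual representations of dimension $0$, by (\ref{tameirr}) and because $\Ind_{F'/F}1$ is a sum of characters. This settles the case of $\chi$.

Now let $A$ be the centre of the nontrivial $l$-group $\rho(P)$. By Schur's lemma it acts through a nontrivial character $\omega$ by scalars, so it is central in $\rho(G_L)$. By Brauer's theorem $\rho = \sum n_i\Ind_{H_i}\chi_i$, with $\chi_i$ one dimensional characters of subgroups $H_i \subset \rho(G_L)$. Since $\Ind_{H_i}^{H_iA}\chi_i$ is a sum of one dimensional characters, we may assume that $A \subset H_i$. Taking the part on which $A$ acts by $\omega$, we may also assume that $\chi_i|_A = \omega$. Then $\chi_i$ is a character of some $W_{F_i}$ which is nontrivial on wild inertia, so $a(\chi_i) \geq 2$. Let $\gamma_i \in F_i^{\times}$ be the element found above. We have
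\[
\rho \otimes V = \sum_i n_i\Ind_{F_i/L}(\chi_i \otimes V|_{W_{F_i}}),
\]
so by (D2) the element $\gamma = \prod_i N_{F_i/L}(\gamma_i)^{n_i}$ has the required property.
\end{proof}

\subsection{The wild constants}

Consider pairs $(B,M)$, where $B$ is a $J$-algebra, not necessarily commutative, and $M$ is a finitely generated projective $B$-module with a $B$-linear action of $W_K$ that is trivial on an open subgroup of $P$. Examples are $(\tL,\tT)$, and $(\Ob,V)$ for a representation $V$. Let $M_{\fo}$ be the sum of the $\theta$-isotypic parts of $M$ for $\theta \in \fo$. For a model $\rho$ of $\fo$ put $M_{\rho} = \Hom_{J[P]}(\rho,M)$. This is a finitely generated projective $B$-module with an action of $W_L/P$. Evaluation identifies $\rho \otimes_J M_{\rho}$ with the $\rho|_P$-isotypic part of $M$, and $W_K$ permutes the members of $\fo$ transitively. Hence
\begin{equation} \label{clifford}
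M = M^P \oplus \bigoplus_{\fo} M_{\fo}, \qquad M_{\fo} \cong \Ind_{L/K}(\rho \otimes_J M_{\rho}),
\end{equation}
and only finitely many $M_{\fo}$ are nonzero.

\begin{definition}
A rule that attaches an element of $K_1(B)$ to every pair $(B,M)$ is \emph{$\fo$-monomial} if it has the form $M \mapsto [M_{\rho},a\gamma]$ for some fixed $a \in J^{\times}$ and $\gamma \in W_L$.
\end{definition}

This notion does not depend on the model. Indeed, conjugating $\rho$ and $\gamma$ by an element of $W_K$ does not change the class. Two models with the same restriction to $P$ differ by a character $\mu: G_L/P \to J^{\times}$, and $[M_{\rho \otimes \mu},a\gamma] = [M_{\rho},a\mu(\gamma)^{-1}\gamma]$. It is also clear that a product of $\fo$-monomial rules is $\fo$-monomial.

\begin{lemma} \label{rigid}
\begin{itemize}
\item[(a)] Two $\fo$-monomial rules that agree on all representations of $W_K$ over $\Ob$ are equal.
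\item[(b)] For $w \in W_K$, the rule $M \mapsto [M_{\fo},w]$ is $\fo$-monomial.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{tameab}), the rule $[M_{\rho},a\gamma]$ depends only on $a$ and the image of $\gamma$ in $L^{\times}/(1+\fp_L)$. For a tame character $\mu$, its value on $\Ind_{L/K}(\rho \otimes \mu)$ is $a\mu(\gamma)$. These values determine $a$ and the image of $\gamma$.

(b) Let $s_1,\dots,s_m$ represent $W_K/W_L$, and write $ws_i = s_{i'}w_i$ with $w_i \in W_L$. By (\ref{clifford}) we have $M_{\fo} \cong J^m \otimes J^r \otimes M_{\rho}$. On this module $w$ is the product of a permutation matrix and $\bigoplus_i \rho(w_i) \otimes w_i$. Formula (\ref{det}) of the appendix gives
\[
[M_{\fo},w] = [M_{\rho},\pm 1]\prod_i\,[M_{\rho},\det\rho(w_i)\,w_i^r],
\]
with a sign that is independent of $M$.
\end{proof}

\begin{proposition} \label{wildconstants}
There is a unique $\fo$-monomial rule $\epsilon_{\fo}(\,\cdot\,,\psi)$ such that $\epsilon_{\fo}(V,\psi) = \epsilon_0(K,V_{\fo},\psi)$ for all representations $V$ of $W_K$. For every triple $(\Lambda,T,\psi)$ and every $c \in O_K^{\times}$ it satisfies
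\begin{align}
\epsilon_{\fo}(\tT,\psi_c) &= [\tT_{\fo},\rec(c)]\,\epsilon_{\fo}(\tT,\psi), \label{wildc} \\
\varphi_p(\epsilon_{\fo}(\tT,\psi)) &= \epsilon_{\varphi_p\fo}(\tT,\psi_p). \label{wildphi}
\end{align}
\end{proposition}

\begin{proof}
Put $a = \epsilon_0(K,\Ind_{L/K}\rho,\psi)$, which lies in $J^{\times}$ by (D6). Let $\gamma \in W_L$ lift the element given by lemma \ref{twist}. If $n = \dim V_{\rho}$, then (\ref{clifford}), (D2) and that lemma give
\begin{equation} \label{wildvalue}
\epsilon_0(K,V_{\fo},\psi) = a^n\,\epsilon_0(L,\rho \otimes (V_{\rho}-n \cdot 1),\psi_L) = \det(a\gamma \mid V_{\rho}).
\end{equation}
So we may take $\epsilon_{\fo}(M,\psi) = [M_{\rho},a\gamma]$. Uniqueness is lemma \ref{rigid}(a).

With $M$ in place of $\tT$, both sides of (\ref{wildc}) are $\fo$-monomial rules by lemma \ref{rigid}(b). They agree on representations by (D4), so they are equal.

Extend $\varphi_p$ to an automorphism of $\Ob$ and apply it to (\ref{wildvalue}). By (D5) and uniqueness we get $\epsilon_{\varphi_p\fo}(M,\psi_p) = [M_{\varphi_p\rho},\varphi_p(a)\gamma]$. On the other hand, the semilinear bijection $\varphi_p \otimes 1$ of $\tT$ induces a semilinear bijection $\tT_{\rho} \to \tT_{\varphi_p\rho}$ which carries $a\gamma$ to $\varphi_p(a)\gamma$. This proves (\ref{wildphi}).
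\end{proof}

\section{The general case} \label{general}

For a triple $(\Lambda,T,\psi)$ we define
\[
\epsilon_{0,\Lambda}(K,T,\psi) = [\tT^P,u_{\psi}]\,\prod_{\fo}\epsilon_{\fo}(\tT,\psi) \in K_1(\tL).
\]
All but finitely many of the factors are $1$.

\begin{proof}[Proof of theorem \ref{main}]
The functors $T \mapsto \tT^P$ and $T \mapsto \tT_{\rho}$ are exact, and $u_{\psi}$ and $a\gamma$ are automorphisms of these functors. This gives (i).

In the situation of (ii) we have $\tT' \cong \tilde{Y} \otimes_{\tL} \tT$, where $\tilde{Y} = J \hat{\otimes}_{\Zp} Y$. The two functors are cut out by idempotents of $J[\overline{P}]$, so they commute with $\tilde{Y} \otimes_{\tL}$. Elements of $J$ and of $W_K$ act on the tensor product through the second factor, and by continuity so does $u$. This gives (ii).

Let $c \in O_K^{\times}$. By definition $[\tT^P,u_{\psi_c}] = [\tT^P,\rec(c)][\tT^P,u_{\psi}]$. Multiplying by (\ref{wildc}) for all $\fo$ and using (\ref{clifford}), we get (iii).

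We have $\varphi_p(u) = \tau u$, and $\tau$ and $\rec(p)$ have the same image in the group (\ref{tameab}). Hence
\[
\varphi_p([\tT^P,u_{\psi}]) = [\tT^P,\rec(p)]\,[\tT^P,u_{\psi}] = [\tT^P,u_{\psi_p}].
\]
Together with (\ref{wildphi}), and since $\varphi_p$ permutes the orbits $\fo$, this shows that $\varphi_p(\epsilon_{0,\Lambda}(K,T,\psi)) = \epsilon_{0,\Lambda}(K,T,\psi_p)$. As $p \in O_K^\times$, property (iv) now follows from (iii).

In the situation of (v) put $V = \Ob \otimes_O T$. The image of $\epsilon_{0,O}(K,T,\psi)$ in $\Ob^{\times}$ is $\det(u_{\psi} \mid V^P)\prod_{\fo}\epsilon_{\fo}(V,\psi)$. By propositions \ref{tamevalue} and \ref{wildconstants} this equals
\[
\epsilon_0(K,V^P,\psi)\prod_{\fo}\epsilon_0(K,V_{\fo},\psi) = \epsilon_0(K,V,\psi).
\]

Finally, let $T$ be unramified. Then $\tT^P = \tT$, and $u$ acts through its augmentation, which is $g(1) = 1$. If $\psi = \eta_c$, then $\rec(c)$ acts as $\Phi^{\val(c)} = \Phi^{1+n(\psi)}$. This gives (vi).
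\end{proof}

\section{Appendix: algebraic lemmas} \label{appendix}

\subsection{The group $K_1$}

For a ring $B$, the abelian group $K_1(B)$ has a generator $[Q,\alpha]$ for each isomorphism class of pairs consisting of a finitely generated projective $B$-module and an automorphism of it. The relations say that $[Q,\alpha]$ is multiplicative under composition of automorphisms and in short exact sequences of pairs. A bimodule $Y$ as in (ii) acts by $[Q,\alpha] \mapsto [Y \otimes Q,1 \otimes \alpha]$. A ring automorphism $\varphi$ takes $[Q,\alpha]$ to $[Q',\alpha']$ whenever a $\varphi$-semilinear bijection $Q \to Q'$ carries $\alpha$ to $\alpha'$. If $B$ is a $J$-algebra and $X \in GL_n(J)$, then
\begin{equation} \label{det}
[J^n \otimes_J Q,X \otimes 1] = [Q,\det X].
\end{equation}
Indeed, this is clear for elementary and for diagonal matrices, and these generate $GL_n(J)$.

\subsection{Norms in cyclotomic rings}

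\begin{lemma} \label{norms}
Let $R = \Zp \otimes \mathbb{Z}[\zeta_N]$, let $\Gamma$ be a subgroup of $(\mathbb{Z}/N)^{\times}$, and let $\Nm,\Tr: R \to R^{\Gamma}$ be the norm and the trace.
\begin{itemize}
\item[(a)] If $p \nmid N$, then $\Nm(R^{\times}) = (R^{\Gamma})^{\times}$.
\item[(b)] If $p \mid N$ and $\lambda = \zeta_p-1$, then $1+\Tr(\lambda R) \subset \Nm(1+\lambda R)$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $R$ is the product of the valuation rings of the completions of $\mathbb{Q}(\zeta_N)$ above $p$. Part (a) is the surjectivity of the norm on units in an unramified extension of local fields. For (b), write $N = dp^n$ with $p \nmid d$, and let $a \in \Tr(\lambda R)$. The inertia subgroup of $\Gamma$ above $p$ is $\Gamma_0 = \{\gamma \in \Gamma : \gamma \equiv 1 \bmod d\}$.

Suppose that $p \nmid |\Gamma_0|$. Then the ramification is tame, so there is $y \in R$ with $\Tr(y) = 1$. For $z \in R^{\Gamma}$ we have
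\[
\Nm(1+ayz) = 1+a\big(z+aQ(z)\big)
\]
with a fixed polynomial $Q$ over $R^{\Gamma}$. Since $a \in \lambda R$ is topologically nilpotent, the equation $z+aQ(z) = 1$ has a solution by Hensel's lemma.

Suppose now that $\Gamma_0$ contains an element $\gamma$ of order $p$. It fixes $\zeta_d$ and $\zeta_p$ and acts nontrivially on $\mu_{p^n}$. The image of the endomorphism $y \mapsto \gamma(y)/y$ of $\mu_{p^n}$ is therefore nontrivial, so $\gamma(y) = \zeta_py$ for some $y \in \mu_{p^n}$. Summing first over the powers of $\gamma$, we get $\Tr(\lambda zy) = 0$ for all $z$ in $R_0 = \Zp \otimes \mathbb{Z}[\zeta_d]$. Put $\varpi = \zeta_{p^n}-1$. Then $R = R_0y+\varpi R$, and hence
\[
\Tr(\lambda R) = \Tr(\lambda\varpi R) \subset \lambda\varpi R.
\]
In each factor of $R$, the elements of $\lambda\varpi R$ have $p$-adic valuation greater than $1/(p-1)$. So the usual series $\exp$ and $\log$ are inverse bijections between $\lambda\varpi R$ and $1+\lambda\varpi R$, and $\log(1+a) \in aR^{\Gamma}$. As $\Tr(\lambda\varpi R)$ is an ideal of $R^{\Gamma}$, we have $\log(1+a) = \Tr(b)$ for some $b \in \lambda\varpi R$. Then $1+a = \Nm(\exp b)$.
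\end{proof}

\subsection{Extending representations of wild inertia}

The following fact is well known.

\begin{lemma} \label{extension}
Let $\theta: P \to GL_r(J)$ be absolutely irreducible with open kernel, and let $G_L$ be the stabiliser of its isomorphism class in $G_K$. Then $\theta$ extends to a continuous homomorphism $G_L \to GL_r(J)$ with finite image.
\end{lemma}

\begin{proof}
Both $r$ and $m = |\theta(P)|$ are powers of $l$. An element $w \in G_L$ acts on the factor $M_r(J)$ of $J[\theta(P)]$ that belongs to $\theta$, and every $J$-algebra automorphism of $M_r(J)$ is inner. So there is $X \in GL_r(J)$, unique up to a scalar, with
\[
X\theta(x)X^{-1} = \theta(wxw^{-1}) \qquad \text{for all } x \in P.
\]
Since $J^{\times}$ is $l$-divisible, we can arrange that $(\det X)^m = 1$. Let $\mathcal{E}$ be the group of all such pairs $(w,X)$. The possible $X$ depend only on the automorphism of the finite group $\theta(P)$ induced by $w$. So only finitely many $X$ occur, and $\mathcal{E}$ is a profinite central extension of $G_L$ by $\mu_{rm}$. The graph of $\theta$ is a closed normal subgroup of $\mathcal{E}$, and the quotient is a central extension of $G_L/P$ by $\mu_{rm}$. This extension splits, because a Sylow pro-$l$ subgroup of $G_L/P$ is isomorphic to $\mathbb{Z}_l$ and hence $H^2(G_L/P,\mu_{rm}) = 0$. The inverse image in $\mathcal{E}$ of a closed complement to $\mu_{rm}$ is the graph of the required extension of $\theta$.
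\end{proof}

\end{document}
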